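\documentclass{amsart}
\usepackage{amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title[K\"ahler--Einstein submanifolds of minimal rank]{K\"ahler--Einstein submanifolds of projective space and spherical varieties of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns compact K\"ahler--Einstein manifolds with a holomorphic isometric immersion into a finite-dimensional complex projective space. These are conjectured to be homogeneous. We prove the conjecture for all horospherical varieties. Using the recent solution of the Campana--Peternell conjecture, we then prove it for all spherical varieties of minimal rank, which include the equivariant compactifications of reductive groups. This extends Huang's theorem for toric manifolds.
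\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a compact connected K\"ahler manifold. Recall that $g$ is \emph{projectively induced} if it is the pull-back of the Fubini--Study metric under a holomorphic immersion $X\to\PP^N$, with $N<\infty$. We call $(X,g)$ \emph{homogeneous} if its holomorphic isometries act transitively. Every flag manifold carries a projectively induced K\"ahler--Einstein metric, and the \emph{homogeneity conjecture} states that there are no other compact examples (cf.\ Chapter 4 of \cite{LZ} and Conjecture 1.1 of \cite{DS}).

The problem goes back to the classification of Einstein hypersurfaces by Smyth \cite{Smyth} and Chern \cite{Chern}. Tsukada \cite{Tsukada} treated codimension two, Hano \cite{Hano} treated complete intersections, and Hulin \cite{Hulin} showed that $X$ is always Fano. Recently the conjecture was proved for surfaces by Caib\u{a}r and Loi \cite{CL}, and for threefolds by Lee \cite{Lee}. For toric manifolds, it was studied in \cite{ALZ,MS,DS} and proved in every dimension by Huang \cite{Huang}.

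Beyond the toric case, many non-homogeneous K\"ahler--Einstein Fano manifolds have been constructed with the help of a reductive group $G$. A normal $G$-variety is \emph{spherical} if a Borel subgroup has an open orbit. It is \emph{horospherical} if, moreover, some point of the open $G$-orbit is fixed by a maximal unipotent subgroup. Toric varieties, flag manifolds, and homogeneous toric bundles over flag manifolds are horospherical. Our first result settles the conjecture for this class.

\begin{theorem}\label{T:horo}
Let $g$ be a projectively induced K\"ahler--Einstein metric on a smooth projective horospherical variety $X$. Then $(X,g)$ is homogeneous.
\end{theorem}

In particular, no multiple of the non-homogeneous K\"ahler--Einstein metrics on toric bundles over flag manifolds in \cite{KS,PS} is projectively induced.

A spherical variety with open orbit $G/H$ has rank at least $\rk G-\rk H$, and it is of \emph{minimal rank} if equality holds. This class contains all horospherical varieties. It also contains the equivariant compactifications of reductive groups, whose K\"ahler--Einstein metrics were found by Delcroix \cite{Delcroix}, and those of $\SL_{2n}/\Sp_{2n}$ and $E_6/F_4$.

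\begin{theorem}\label{T:minimal}
Let $g$ be a projectively induced K\"ahler--Einstein metric on a smooth projective spherical variety $X$ of minimal rank. Then $(X,g)$ is homogeneous.
\end{theorem}

The same method applies to some actions with no open orbit.

\begin{theorem}\label{T:weights}
Let $(X,g)$ be a compact connected projectively induced K\"ahler--Einstein manifold with a holomorphic action of a torus $(\CC^*)^k$. Assume that at each fixed point, any three or fewer of the isotropy weights, counted with multiplicity, are linearly independent. Then $(X,g)$ is homogeneous.
\end{theorem}

Theorems \ref{T:minimal} and \ref{T:weights} use the solution of the Campana--Peternell conjecture in the preprint \cite{CP}, while Theorem \ref{T:horo} is independent of it. We do not prove the homogeneity conjecture in general.

The proofs pass to submanifolds on which the metric need not be Einstein. We therefore keep only one consequence of the Einstein equation: the polarized volume form vanishes only at pairs of orthogonal points. For toric manifolds this is essentially the generalized Einstein condition of Di Scala and Sombra \cite{DS}, who observed that it passes to faces. We show that it makes the complexified moment map of a toric manifold an isomorphism onto an affine space. On a horospherical variety, each coroot gives a factor of the volume form, and surjectivity of this map forces the coroot to be constant or to vanish on a facet of the moment polytope. This determines the variety.

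Section \ref{sec:pre} introduces the weakened Einstein condition and recalls the facts we need on spherical varieties. Section \ref{sec:toric} deals with toric manifolds. Theorem \ref{T:horo} is proved in Section \ref{sec:horo}, and Theorems \ref{T:minimal} and \ref{T:weights} in Section \ref{sec:fixed}.

\section{Preliminaries}\label{sec:pre}

\subsection{Perfect immersions}

Let $V$ be a finite-dimensional Hermitian space, and let $\iota:X\to\PP(V)$ be a holomorphic immersion of a compact connected manifold of dimension $n$. The bundle $L=\iota^*\OO(1)$ is ample. For $x\in X$, we write $\hat x$ for a nonzero vector on the line $\iota(x)$. The \emph{affine tangent space} $\hT_xX\subset V$ is spanned by a local lift $s$ of $\iota$ and its first derivatives at $x$.

We call $\iota$ \emph{perfect} if the pairing $\hT_xX\times\hT_yX\to\CC$ is nondegenerate whenever $\langle\hat x,\hat y\rangle\neq0$. Choose lifts and coordinates near $x$ and $y$, and put $P(x,y)=\langle s(x),s(y)\rangle$. Where $P\neq0$, the determinant of the pairing in the bases $s,\partial_1s,\dots,\partial_ns$ is
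\begin{equation}\label{E:Q}
Q(x,y)=P(x,y)^{n+1}\det\big(\partial_{x_i}\partial_{\bar y_j}\log P(x,y)\big).
\end{equation}

The following is well known (cf.\ Lemma 2.1 of \cite{Lee}).

\begin{lemma}\label{L:KE}
If the metric induced by $\iota$ is Einstein, then $\iota$ is perfect.
\end{lemma}

\begin{proof}
By \eqref{E:Q}, the Einstein equation reads
\[
\partial\bar\partial\log Q(x,x)=\kappa\,\partial\bar\partial\log P(x,x)
\]
for a constant $\kappa$. Here $Q(x,x)^{-1}$ and $P(x,x)^{-1}$ are Hermitian metrics on $K_X\otimes L^{n+1}$ and $L$, with semipositive and positive curvature respectively. Comparing Chern classes, we get $\kappa=a/b$ with integers $a\geq0$ and $b>0$.

The bundles $(K_X\otimes L^{n+1})^b$ and $L^a$ have the same curvature, so they are holomorphically isometric on the universal cover $\tilde X$. Under this identification, $Q^b=P^a$ on the diagonal of $\tilde X\times\tilde X$. Both sides are holomorphic in $x$ and antiholomorphic in $y$, so they agree everywhere. Hence $Q\neq0$ wherever $P\neq0$.
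\end{proof}

\subsection{Group actions}\label{SS:actions}

Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. Fix a Borel subgroup $B=TN$, where $T$ is the complexification of a maximal torus of $K$ and $N$ is unipotent. By a \emph{perfect $G$-manifold} we mean a smooth projective $G$-variety with an equivariant perfect immersion into $\PP(V)$, where $V$ is a $G$-module on which $K$ acts unitarily.

Suppose that $G$ acts on a compact projectively induced K\"ahler--Einstein manifold $(X,g)$. By \cite{Hulin}, $X$ is Fano. By Matsushima's theorem \cite{Mats}, the identity component of the holomorphic isometry group is a maximal compact subgroup of $\Aut^0(X)$. This has two consequences.
\begin{enumerate}
\item[(A)] After conjugating the action and replacing $G$ by a finite cover, $X$ is a perfect $G$-manifold. Indeed, we can arrange that $K$ acts by isometries and that the immersion is full. By Calabi's rigidity theorem \cite{Calabi}, the action comes from a projective unitary representation on $V$. This lifts to a finite cover of $K$, and Lemma \ref{L:KE} applies.
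\item[(B)] If $X$ is biholomorphic to a flag manifold, then $(X,g)$ is homogeneous, because a maximal compact subgroup of $\Aut^0(X)$ acts transitively.
\end{enumerate}
Our task is thus to show that certain perfect $G$-manifolds are flag manifolds.

\begin{lemma}\label{L:fixed}
Let $X$ be a perfect $G$-manifold and $S\subset T$ a subtorus. Then each component $X'$ of the fixed point set $X^S$ is a perfect $Z_G(S)$-manifold.
\end{lemma}

\begin{proof}
The component $X'$ is smooth, and $\iota(X')\subset\PP(V_\chi)$ for one weight space $V_\chi$ of $S$. For $y\in X'$, the space $\hT_yX$ is $S$-invariant, and its part of weight $\chi$ is $\hT_yX'$. Distinct weight spaces are orthogonal. So a vector of $\hT_xX'$ orthogonal to $\hT_yX'$ is orthogonal to all of $\hT_yX$, and it vanishes if $\langle\hat x,\hat y\rangle\neq0$.
\end{proof}

\subsection{Horospherical varieties}\label{SS:horo}

Let $X$ be a smooth projective horospherical $G$-variety, equivariantly immersed in $\PP(V)$. Choose an $N$-fixed point $x_0$ in the open orbit, and put $\Sigma=\overline{Tx_0}$. Let $\Lambda$ be the lattice of characters of $T$ which are trivial on the stabilizer $T_{x_0}$. The vector $\hat x_0$ is a sum of highest weight vectors of distinct weights. The convex hull $\Delta$ of these weights is the \emph{moment polytope}. Every positive coroot $\alpha^\vee$ is a non-negative affine function on $\Delta$.

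We call a simple root $\alpha$ \emph{active} if $\alpha^\vee$ is not identically zero on $\Delta$. We call it a \emph{color} if it is active and $\alpha^\vee$ vanishes somewhere on $\Delta$. The classification of horospherical varieties and the smoothness criterion give the following (see \cite{Pauer}, Section 2 of \cite{Pas1}, and Section 28 of \cite{Tim}).
\begin{enumerate}
\item[(H1)] $\Sigma$ is a smooth toric variety with lattice $\Lambda$ and polytope $\Delta$. The variety $X$ is determined by $\Lambda$ and $\Delta$, and translating $\Delta$ by a character of $G$ does not change it.
\item[(H2)] If $\alpha$ is a color, then $\alpha^\vee$ vanishes on a facet of $\Delta$, and $\alpha^\vee|_\Lambda$ is the primitive inner normal of that facet. Distinct colors give distinct facets.
\item[(H3)] Let $\alpha$ be a color. In the Dynkin diagram formed by $\alpha$ and the inactive simple roots, the component of $\alpha$ has type $A$ or $C$. For this component, the fundamental weight $\omega_\alpha$ is the highest weight of the standard representation or its dual.
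\end{enumerate}

\subsection{Spherical varieties of minimal rank}\label{SS:minimal}

We write $\rk H$ for the dimension of a maximal torus of a group $H$. The rank of a $B$-orbit is $\rank(Bx)=\rk G-\rk B_x$, and the rank of a spherical variety is that of its open $B$-orbit. We will use the following facts.
\begin{enumerate}
\item[(S1)] In a spherical variety, $\rank(Bx)\leq\rank(Gx)$ for every $x$ \cite{Knop}.
\item[(S2)] A complete spherical variety of rank $r$ has an equivariant resolution which is smooth and toroidal. There the complement of the open orbit is a simple normal crossing divisor, and an orbit of codimension $c$ lies on exactly $c$ of its components and has rank $r-c$ \cite{Tim}.
\item[(S3)] If $X$ is smooth and spherical and $S\subset T$ is a subtorus, then each component of $X^S$ is a spherical $Z_G(S)$-variety (Section 7.1 of \cite{Brion}).
\item[(S4)] If $G/H$ has minimal rank, there is a parabolic subgroup $R\ltimes U$, with Levi factor $R$, such that $H^0=R'\ltimes U$ with $R'\subset R$ reductive. Up to central tori and isogeny, $(R,R')$ is a product of pairs from the list
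\[
(J,J),\ (J\times J,J),\ (\SL_{2n},\Sp_{2n}),\ (\SO_{2m},\SO_{2m-1}),\ (\SO_7,G_2),\ (E_6,F_4),
\]
where $J$ is simple and is diagonal in $J\times J$, $n\geq2$, and $m\geq4$ \cite{Ress}.
\end{enumerate}

\section{Toric manifolds: the complexified moment map}\label{sec:toric}

In this section $X$ is a perfect $T$-manifold of dimension $r$ with a dense orbit $Tx_0$. Write $\hat x_0=\sum v_m$ as a sum of nonzero vectors of distinct weights $m$. The convex hull $\Delta$ of these weights is the polytope of $(X,L)$. For a face $F$ of $\Delta$, let $X_F$ be the corresponding orbit closure and $A_F$ the complex affine span of $F$. Put $A=A_\Delta$.

The set $M=\{x\in X\mid\langle\hat x,\hat x_0\rangle\neq0\}$ is the complement of an ample divisor, hence an affine variety. The \emph{complexified moment map} is
\[
\mu:M\to A,\qquad \mu(x)(\xi)=\frac{\langle\xi\hat x,\hat x_0\rangle}{\langle\hat x,\hat x_0\rangle},\qquad \xi\in\operatorname{Lie}(T).
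\]
It maps $X_F\cap M$ into $A_F$. Our goal is the following.

\begin{proposition}\label{P:toric}
The map $\mu:M\to A$ is an isomorphism. It identifies $Tx_0\cap M$ with the complement of the hyperplanes $A_F$, where $F$ runs over the facets. Moreover, $X$ is a product of projective spaces.
\end{proposition}

For Einstein metrics, the last assertion is Huang's theorem \cite{Huang}. We need the statement about $\mu$, and we need it without the Einstein equation, so we give a complete proof. We first invert $\mu$ along edges, then locate the points where it may fail to be proper, and finally show that its local inverse is polynomial.

At a vertex $m_0$ of $\Delta$, use the toric chart $\CC^r$ in which $x_0=(1,\dots,1)$. Identify $A$ with $\CC^r$ by taking $m_0$ as the origin and the primitive edge vectors as a basis. Then $s(x)=\sum x^mv_m$ lifts $\iota$. With $p(z)=\sum|v_m|^2z^m$, we have $M\cap\CC^r=\{p\neq0\}$ and
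\begin{equation}\label{E:chart}
P(x,y)=p(x_1\bar y_1,\dots,x_r\bar y_r),\qquad \mu_i(z)=\frac{z_i\,\partial_ip(z)}{p(z)}.
\end{equation}
Since $p(0)>0$, all fixed points lie in $M$.

\begin{lemma}\label{L:edge}
The map $\mu$ is \'etale. For every edge $F$, it restricts to an isomorphism $X_F\cap M\to A_F$.
\end{lemma}

\begin{proof}
By \eqref{E:chart}, at $y=x_0$ we have $\partial_{x_i}\partial_{\bar y_j}\log P=\partial_i\mu_j(x)$. By \eqref{E:Q} and perfectness, this matrix is invertible on $M\cap\CC^r$. The vertex charts cover $X$, so $\mu$ is \'etale.

On $X_F\cong\PP^1$, the map $\mu$ has the form $zq'(z)/q(z)$, where $q$ is a non-constant polynomial with $q(0)\neq0$. The points of $X_F\setminus M$ are the zeros of $q$, and they are simple poles. At all other points the map is unramified because $\mu$ is \'etale. It is therefore an unramified map $\PP^1\to\PP^1$, hence an isomorphism.
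\end{proof}

The next lemma is a residue computation. Hyperplanes of the same kind appear in the study of likelihood equations (cf.\ \cite{Huh,SV}).

\begin{lemma}\label{L:hyperplanes}
There is a finite union $\mathcal H\subset A$ of affine hyperplanes such that $\mu$ is a finite covering over $A\setminus\mathcal H$.
\end{lemma}

\begin{proof}
Let $\tilde M\to A$ be the normalization of $A$ in the function field of $M$. This is a finite map, and by Zariski's main theorem $M$ is an open subset of $\tilde M$. Since $M$ is affine, every component $E$ of $\tilde M\setminus M$ is a divisor. It suffices to show that each $E$ maps into a hyperplane.

By \eqref{E:chart}, we have $d\log p=\sum_i\mu_i\,d\log z_i$. The functions $\mu_i$ are regular on $\tilde M$, so taking residues at a general point of $E$ gives
\begin{equation}\label{E:residue}
\ord_E(p)=\sum_i\ord_E(z_i)\,\mu_i|_E.
\end{equation}
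Suppose that $\ord_E(z_i)=0$ for all $i$. Then $\ord_E(p)=0$ as well, so the local ring of $E$ contains $\CC[z_1^{\pm1},\dots,z_r^{\pm1},1/p]$. Hence the valuation $\ord_E$ has a center on $M$. This is impossible, since its center on $\tilde M$ is $E$. Thus \eqref{E:residue} is the equation of a hyperplane.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:toric}]
Work at a vertex as above, and let $\sigma$ be the local inverse of $\mu$ which sends $0$ to the corresponding fixed point. We claim that $f\circ\sigma$ is a polynomial for every regular function $f$ on $M$.

Write points of $A$ as $(t,u)\in\CC\times\CC^{r-1}$, and let $\ell_u=\CC\times\{u\}$. A hyperplane parallel to $\ell_0$ either contains $\ell_u$ or misses it. Any other hyperplane meets $\ell_u$ in one point, which depends continuously on $u$. Hence there is $R>0$ such that, for all small $u$ with $\ell_u\not\subset\mathcal H$, the line $\ell_u$ meets $\mathcal H$ only in $\{|t|<R\}$.

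By Lemma \ref{L:edge}, $\sigma$ extends along all of $\ell_0$. The local biholomorphism $\mu$ is injective on the compact set $\sigma(\{|t|\leq2R\}\times\{0\})$, hence on a neighborhood of it. So $\sigma$ extends to $\{|t|<2R\}\times\{|u|<\epsilon\}$ for some $\epsilon>0$.

Fix a small $u$ with $\ell_u\not\subset\mathcal H$. By Lemma \ref{L:hyperplanes}, $\mu$ is a covering over the part $\{|t|>R\}$ of $\ell_u$. This part deformation retracts to a circle in $\{R<|t|<2R\}$, where we have the section $\sigma$. Therefore $\sigma$ extends holomorphically to all of $\ell_u$. The function $t\mapsto f(\sigma(t,u))$ is then entire and algebraic, hence a polynomial.

This holds for $u$ in a nonempty open set. By Baire's theorem and the identity theorem, $\partial_t^k(f\circ\sigma)\equiv0$ for some $k$. The same argument applies to each of the $r$ edges at the vertex, and the claim follows.

Since $M$ is affine, $\sigma$ extends to a morphism $A\to M$. It is inverse to $\mu$ near the vertex, hence everywhere. For a facet $F$, the image of $X_F\cap M$ is a closed hypersurface contained in $A_F$, so it equals $A_F$. This proves the first two assertions.

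If some facets have linearly independent normals, their hyperplanes meet in $A$. The corresponding divisors then meet in $X$. So any linearly independent set of rays of the fan of $X$ spans a cone of the fan.

Let $b_1,\dots,b_r$ be the primitive generators of a maximal cone, and let $v=\sum c_ib_i$ be the primitive generator of another ray. If $c_i\neq0$, replacing $b_i$ by $v$ gives a maximal cone. It is the unique one adjacent to the first across the wall omitting $b_i$, and smoothness gives $c_i=-1$. Thus $v=-\sum_{i\in I_v}b_i$ for some set $I_v$. Each wall has exactly one such neighbor, so the sets $I_v$ partition $\{1,\dots,r\}$. This is the fan of $\prod_v\PP^{|I_v|}$.
\end{proof}

\section{Horospherical varieties}\label{sec:horo}

We now let $X$ be a perfect horospherical $G$-manifold, with the notation of Section \ref{SS:horo}. We first apply Proposition \ref{P:toric} to $\Sigma$. We then use the directions transverse to $\Sigma$ to restrict the position of $\Delta$ in the Weyl chamber. The computation is a polarized form of the usual factorization of the volume form (cf.\ \cite{PS}).

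For each positive root $\alpha$, choose root vectors $E_\alpha$ and $F_\alpha$ for $\alpha$ and $-\alpha$ which are adjoint on $V$ and satisfy $[E_\alpha,F_\alpha]=\alpha^\vee$.

\begin{lemma}\label{L:slice}
The submanifold $\Sigma$ is a perfect $T$-manifold.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection of $V$ onto the space $V^N$ of $N$-fixed vectors. We have $\iota(\Sigma)\subset\PP(V^N)$ and $F_\alpha V\perp V^N$. For $y\in Tx_0$ the orbit $Gy$ is open, so
\begin{equation}\label{E:tangent}
\hT_yX=\hT_y\Sigma+\sum_{\alpha>0}\CC\,F_\alpha\hat y.
\end{equation}
Hence $\pi(\hT_yX)\subset\hT_y\Sigma$. Since $\Sigma$ is smooth, this inclusion holds for all $y\in\Sigma$ by continuity. Therefore a vector of $\hT_x\Sigma\subset V^N$ which is orthogonal to $\hT_y\Sigma$ is orthogonal to $\hT_yX$. It vanishes if $\langle\hat x,\hat y\rangle\neq0$.
\end{proof}

By Proposition \ref{P:toric}, $\Delta$ is a product of simplices $\Delta_1,\dots,\Delta_q$. Correspondingly $\Lambda=\bigoplus\Lambda_i$, and $\Delta_i$ is a positive integer multiple $a_i$ of a unimodular simplex for $\Lambda_i$.

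\begin{lemma}\label{L:coroots}
For every positive root $\alpha$, the function $\alpha^\vee$ is either constant on $\Delta$ or vanishes on a facet of $\Delta$.
\end{lemma}

\begin{proof}
Assume that $\alpha^\vee$ is not constant on $\Delta$. Let $\mu:M\to A$ be the complexified moment map of $\Sigma$, and let $x\in Tx_0\cap M$. Write $\hat x_0=\sum v_m$ with $v_m$ a highest weight vector of weight $m$. Then $\hat x=\sum c_mv_m$ with all $c_m\neq0$, and
\[
|F_\alpha\hat x|^2=\sum_m\alpha^\vee(m)\,|c_mv_m|^2>0.
\]

The vector $F_\alpha\hat x\in\hT_xX$ is orthogonal to $\hT_{x_0}\Sigma\subset V^N$. It is also orthogonal to $F_\beta\hat x_0$ for every positive root $\beta\neq\alpha$. Indeed, $F_\alpha v_m$ and $F_\beta v_{m'}$ lie in different isotypic components if $m\neq m'$, and have different weights if $m=m'$. By \eqref{E:tangent} and perfectness,
\[
0\neq\langle F_\alpha\hat x,F_\alpha\hat x_0\rangle=\langle\alpha^\vee\hat x,\hat x_0\rangle=\alpha^\vee(\mu(x))\,\langle\hat x,\hat x_0\rangle.
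\]

By Proposition \ref{P:toric}, $\mu(x)$ can be any point of $A$ outside the facet hyperplanes. So the hyperplane $\{\alpha^\vee=0\}$ of $A$ lies in their union, and it equals one of them.
\end{proof}

In particular, a simple root is a color exactly when its coroot is non-constant on $\Delta$.

\begin{lemma}\label{L:diagram}
Let $D$ be a component of the Dynkin diagram of $G$ which contains a color $\alpha$. Then one of the following holds.
\begin{enumerate}
\item $\alpha$ is the only active root in $D$.
\item $D$ contains exactly two active roots $\alpha,\beta$. Both are colors, and their facets come from the two ends of a one-dimensional factor $\Delta_i$. Up to symmetry, $(D;\alpha,\beta)$ is one of
\[
(A_n;\alpha_1,\alpha_n),\qquad (A_n;\alpha_k,\alpha_{k+1}),\qquad (D_n;\alpha_{n-1},\alpha_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, there is another active root $\beta$, joined to $\alpha$ by a path whose interior vertices are inactive. The sum of the simple coroots along the path is a coroot, and on $\Delta$ it equals $\alpha^\vee+\beta^\vee$. If it vanished on a facet, so would both summands, contradicting (H2). By Lemma \ref{L:coroots} it is constant. Thus $\beta$ is a color, and its facet is parallel to that of $\alpha$. In a product of simplices, two distinct parallel facets come from the ends of a one-dimensional factor.

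If $D$ contained further active roots, one of them would be joined to $\alpha$ or $\beta$ by such a path. By the same argument it would be a color, and its facet would be that of $\beta$ or $\alpha$ respectively. This contradicts (H2).

Now let a positive coroot of $D$ have coefficients $k,l>0$ at $\alpha^\vee,\beta^\vee$. It is positive on $\Delta$, hence constant by Lemma \ref{L:coroots}, and so $k=l$. The path above gives a coroot with $(k,l)=(1,1)$. From it we can reach the highest coroot through coroots, adding one simple coroot at a time. Since $k=l$ at every step, the highest coroot also has $(k,l)=(1,1)$.

The highest root of an irreducible root system has two coefficients equal to $1$ only in types $A_n$, $D_n$ and $E_6$. In the last two types, these occur at ends of the diagram. By (H3), $\alpha$ is an end of a component of type $A$ of $D\setminus\{\beta\}$, and likewise with $\alpha$ and $\beta$ exchanged. This excludes $E_6$, and it excludes a pair containing $\alpha_1$ in $D_n$ for $n\geq5$. Up to symmetry, including triality, only the listed cases remain.
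\end{proof}

\begin{proposition}\label{P:horo}
Every perfect horospherical $G$-manifold is biholomorphic to a flag manifold.
\end{proposition}

\begin{proof}
We may assume that $G$ is a product of a torus and simply connected simple groups. We will construct a flag manifold with the same data as $X$.

Fix a factor $\Delta_i$, with facets $F_0,\dots,F_d$. Let $\omega_j$ be the fundamental weight of the color whose facet comes from $F_j$, and put $\omega_j=0$ if there is no such color. Put $m_0=0$. For $j\geq1$, let $m_j\in\Lambda_i$ be the primitive vector pointing from the vertex opposite $F_0$ to the vertex opposite $F_j$.

By (H2) and Lemma \ref{L:coroots}, every simple coroot takes the same value on $m_j$ as on $\omega_j-\omega_0$. Hence $\lambda_j=\omega_0+m_j$ differs from $\omega_j$ by a character of $G$. Let $V_j$ be the irreducible module with highest weight vector $w_j$ of weight $\lambda_j$, and define
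\[
X_i=\overline{G\cdot[w_0+\dots+w_d]}\subset\PP(V_0\oplus\dots\oplus V_d).
\]
It has lattice $\Lambda_i$ and polytope $\operatorname{conv}(\lambda_0,\dots,\lambda_d)$.

Suppose first that all colors of $\Delta_i$ are as in case (1) of Lemma \ref{L:diagram}. Then they belong to distinct simple factors of $G$. By (H3), each of these factors is transitive on the nonzero vectors of its module $V_j$. The other modules $V_j$ are lines, and $m_1,\dots,m_d$ are linearly independent. Thus $X_i$ is the whole projective space.

Otherwise $d=1$, and we are in case (2). For the three listed diagrams, $X_i$ is respectively the quadric $Q^{2n}$, the Grassmannian of $(k+1)$-planes in $\CC^{n+2}$, and the spinor variety of $\mathrm{Spin}_{2n+1}$ (Section 1 of \cite{Pas2}). So $X_i$ is a flag manifold in every case.

Finally, let $\lambda=\sum_\gamma\gamma^\vee(\Delta)\,\omega_\gamma$, where $\gamma$ runs over the simple roots whose coroots are constant on $\Delta$. Let $X_0$ be the projectivized highest weight orbit for $\lambda$. Consider
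\[
X'=X_0\times X_1\times\dots\times X_q,
\]
polarized by $\OO(1,a_1,\dots,a_q)$. By Lemma \ref{L:diagram}, each simple factor of $G$ acts nontrivially on at most one $X_i$. Since also $\Lambda=\bigoplus\Lambda_i$, the product of the base points has a dense $G$-orbit. So $X'$ is horospherical with lattice $\Lambda$. Its polytope is a translate of $\Delta$ on which all simple coroots take the same values. The translation is therefore by a character of $G$, and $X\cong X'$ by (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:horo}]
By (A) of Section \ref{SS:actions}, $X$ is a perfect horospherical $G$-manifold. It is a flag manifold by Proposition \ref{P:horo}, and $g$ is homogeneous by (B).
\end{proof}

\section{Fixed point sets and varieties of minimal rank}\label{sec:fixed}

\subsection{Reduction to groups of rank two}

The following is Corollary 37.2 of \cite{CP}.

\begin{theorem}[Campana--Peternell conjecture]\label{T:CP}
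A smooth complex Fano variety with nef tangent bundle is a flag manifold.
\end{theorem}

As for toric vector bundles \cite{HMP}, nefness can be tested on invariant curves. This gives the following criterion.

\begin{proposition}\label{P:reduction}
Let a torus $T$ act on a smooth Fano variety $X$. Assume that for every subtorus $S\subset T$ of codimension at most two, all components of $X^S$ are flag manifolds or points. Then $X$ is a flag manifold.
\end{proposition}

\begin{proof}
Let $C\subset X$ be an irreducible $T$-invariant curve. It is fixed pointwise by a subtorus $T'$ of codimension at most one. Decompose $TX|_C=\bigoplus E_\chi$ according to the characters $\chi$ of $T'$.

Given $\chi$, let $S$ be the identity component of $\ker\chi$, and let $X'$ be the component of $X^S$ containing $C$. Then $S$ has codimension at most two in $T$, and $E_\chi$ is a direct summand of $TX'|_C$. By assumption $TX'$ is globally generated. Hence so is each $E_\chi$, and so is $TX|_C$.

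Now consider the bundle $\PP(TX)$ of one-dimensional quotients of $TX$. Every curve in it is rationally equivalent to an effective sum of $T$-invariant curves \cite{FMSS}. Each of these lies over a point or over an invariant curve of $X$, so the tautological quotient bundle has non-negative degree on it. Thus $TX$ is nef, and Theorem \ref{T:CP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weights}]
By (A), we may assume that $X$ is a perfect $T$-manifold. Let $S\subset T$ have codimension at most two, and let $X'$ be a component of $X^S$. It contains a $T$-fixed point $x$. The weights of $T_xX'$ vanish on $S$, so they span a space of dimension at most two. By the hypothesis there are at most two of them, and they are linearly independent. Hence $T$ has a dense orbit in $X'$.

By Lemma \ref{L:fixed} and Proposition \ref{P:toric}, $X'$ is a product of projective spaces or a point. The theorem follows from Proposition \ref{P:reduction} and (B).
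\end{proof}

\subsection{Fixed point sets in varieties of minimal rank}

We need to know that minimal rank passes to fixed point sets. The first part of the next lemma is known for toroidal embeddings (cf.\ \cite{Ress}).

\begin{lemma}\label{L:heredity}
Let $X$ be a smooth projective spherical $G$-variety of minimal rank. Then every $G$-orbit in $X$ has minimal rank. Moreover, for every subtorus $S\subset T$, each component of $X^S$ is a spherical $Z_G(S)$-variety of minimal rank.
\end{lemma}

\begin{proof}
Let $r=\rank X$, and let $\tilde X\to X$ be a resolution as in (S2). Take $y\in\tilde X$ in an orbit of codimension $c$, and a maximal torus of $G_y$. This torus acts on the normal lines of the $c$ boundary divisors through $y$. Let $S_0$ be the identity component of the kernel, so that $\dim S_0\geq\rk G_y-c$.

Linearize the action in local coordinates in which these divisors are coordinate hyperplanes. We see that $S_0$ fixes a point outside all of them, that is, a point of the open orbit. Hence $\dim S_0\leq\rk G-r$, and
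\[
\rank(Gy)=r-c\leq\rk G-\rk G_y.
\]
So all orbits of $\tilde X$ have minimal rank.

Given $x\in X$, choose $y$ in a closed $G_x$-orbit in the fiber over $x$. Then $G_x/G_y$ is complete, so $\rk G_x=\rk G_y$. Since $Gy$ maps onto $Gx$, we have $\rank(Gx)\leq\rank(Gy)$. Thus $Gx$ has minimal rank.

Now put $Z=Z_G(S)$, and let $X'$ be a component of $X^S$. It is spherical by (S3). Choose $x$ in the open orbit of the Borel subgroup $B\cap Z$ of $Z$. A maximal torus of $B_x$ or of $G_x$ which contains $S$ lies in $Z$. Therefore $\rk(B\cap Z)_x=\rk B_x$ and $\rk Z_x=\rk G_x$. By (S1),
\[
\rank X'=\rank(Bx)\leq\rank(Gx)=\rk G-\rk G_x=\rk Z-\rk Z_x.
\]
So $X'$ has minimal rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:minimal}]
By (A), we may assume that $X$ is a perfect $G$-manifold. Let $S\subset T$ have codimension at most two, and let $X'$ be a component of $X^S$. By Lemma \ref{L:heredity}, $X'$ has minimal rank for the group $Z_G(S)/S$, which has rank at most two. In such a group, the only pairs of (S4) that can occur are $(J,J)$ and $(\SL_2\times\SL_2,\SL_2)$.

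If the second pair does not occur, the generic stabilizer contains a maximal unipotent subgroup, so $X'$ is horospherical. By Lemma \ref{L:fixed} and Proposition \ref{P:horo}, it is a flag manifold or a point.

If it does occur, then $Z_G(S)/S$ is isogenous to $\SL_2\times\SL_2$, and the open orbit of $X'$ is $\SL_2$ or $\mathrm{PGL}_2$ with the two-sided action. Each of these has a unique normal equivariant completion, namely $Q^3$ and $\PP^3$ respectively \cite{Tim}. Again $X'$ is a flag manifold.

By Proposition \ref{P:reduction}, $X$ is a flag manifold, and $g$ is homogeneous by (B).
\end{proof}

\begin{remark}
Lemma \ref{L:fixed}, (S3) and Proposition \ref{P:reduction} do not require minimal rank. The homogeneity conjecture for all spherical varieties would therefore follow if perfect spherical manifolds for groups of rank at most two were known to be flag manifolds. We have proved this only for those of minimal rank.
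\end{remark}

\end{document}
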